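\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\md}{{\mathfrak d}}
\newcommand{\sg}{{\mathsf g}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\Res}{\mathrm{Res}}

\begin{document}

\title[Optimal weak approximation]{Optimal effective weak approximation for quadric surface fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
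We bound the least height of a section through $N$ prescribed points of a quadric surface fibration over $\bP^1_{\bF_q}$, with square-free discriminant of degree $\Delta>0$. This height either equals the lower bound given by Liouville's inequality or is at most $2N+\Delta/2-1+O(\log_q(\Delta+2N))$. The main term is sharp, the logarithmic term has the correct order, and no stability hypothesis is needed. This corrects and sharpens a theorem of Hassett and Tschinkel. We also treat base curves of any genus and jets in singular fibers.
\end{abstract}

\maketitle

\section{Introduction}

Let $k=\bF_q$ with $q$ odd, and let $B$ be a smooth projective geometrically connected curve of genus $\sg_B$ over $k$. Let $\pi:\cX\ra B$ be a quadric surface fibration with square-free discriminant $\md$ of degree $\Delta$. Thus $\cX$ is smooth and its singular fibers are quadric cones. We assume throughout that the discriminant double cover is geometrically connected, which is automatic if $\Delta>0$. The {\em height} of a section is $h(\sigma)=\deg\sigma^*\omega_\pi^{-1}$.

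A {\em jet of length $N\ge1$} is a section $\xi:D\ra\cX^\circ$ of the smooth locus of $\pi$ over an effective divisor $D\subset B$ of degree $N$. A Galois-stable set of points $x_j\in\cX_{b_j}$ in $N$ distinct smooth fibers is such a jet, which we call {\em simple}. Let $m(\xi)$ be the least height of a section over $k$ extending $\xi$. We address three questions:
\begin{enumerate}
\item What forces $m(\xi)$ to be large?
\item How large can it be, in terms of $N$ and $\Delta$?
\item Does the answer depend on $q$?
\end{enumerate}

Call $\pi$ {\em semistable} if all sections over $\bar k$ have height at least $-\Delta/2$. For simple jets on semistable fibrations over $\bP^1$, Hassett and Tschinkel \cite[Theorem 17]{HT} state the bound
\begin{equation}\label{eqn:HT}
m(\xi)\le\tfrac32\Delta+2N.
\end{equation}
We show that this has counterexamples for every $N\ge\Delta+2$. Their method does give $\frac32\Delta+4N-6$; see Remark~\ref{rema:gap}. Spaces of sections with prescribed jets have since been studied in connection with homological stability and Manin's conjecture \cite{TT,Tan}. Over $\mathbb Q$, the optimal exponent of approximation on a fixed quadric of dimension at least three is obtained in \cite{HSS}. Here we seek bounds that are also uniform and optimal in the discriminant.

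The obstruction to (\ref{eqn:HT}) is Liouville's inequality: a section of small height that nearly extends $\xi$ repels all others. For simple $\xi$, let $i(\sigma_0,\xi)$ be the total number of lines in the fibers $\cX_{b_j}$ containing both $x_j$ and $\sigma_0(b_j)$. The general definition is in Section~\ref{sect:elm}. Then $m(\xi)$ is at least
\begin{equation}\label{eqn:beta}
\beta(\xi)=\sup\{2i(\sigma_0,\xi)-h(\sigma_0)-\Delta:\ \sigma_0\text{ a section over $k$ not extending }\xi\}.
\end{equation}
Our main result, Theorem~\ref{theo:main}, says that above a threshold this is the exact value. For $B=\bP^1$, with no stability assumption, it reads
\begin{equation}\label{eqn:intro}
\beta(\xi)\le m(\xi)\le\max\Big\{\beta(\xi),\ 2N+\frac\Delta2-1+\kappa\log_q(\Delta+2N)\Big\},
\end{equation}
where $\kappa$ is an absolute constant. The logarithm may be omitted if $q\ge(\Delta+2N)^2$. For such $q$ and $N\ge2$, the worst case among semistable fibrations is exactly
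$$\max\{2N+\Delta/2-1,\ 4N-\Delta/2-2\}.$$
One might expect this formula over every finite field, but it fails for each $q$, by arbitrarily large amounts. Moreover, the logarithmic term in (\ref{eqn:intro}) cannot be replaced by anything smaller than $\log_q\max(\Delta,N)-3$. We do not determine the best value of $\kappa$, or the best dependence on $\sg_B$.

Sections~\ref{sect:reduction} and \ref{sect:elm} translate the problem to rank-two bundles on the discriminant curve, following \cite{HT}. Section~\ref{sect:examples} contains the lower bounds. Section~\ref{sect:vanishing} gives a substitute over finite fields for Raynaud's theorem on generic twists, and Section~\ref{sect:sieve} a sieve for non-vanishing conditions. These are combined in Section~\ref{sect:WA}.

All objects are defined over $k$ unless we say otherwise. Implied constants are absolute and effective. We use freely F.~K.~Schmidt's theorem that a geometrically connected smooth projective curve over $k$ has divisors of every degree.

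\section{Jets and the discriminant curve}
\label{sect:reduction}

The relative variety of lines of $\pi$ has Stein factorization
$$\cF\ra C\stackrel{\nu}{\ra}B,$$
where $\nu$ is a double cover branched along $\md$ and $\cF\ra C$ is a $\bP^1$-bundle \cite[\S3]{HT}. Write $\iota$ for the involution of $C$ and $\sg$ for its genus. For any vector bundle $U$ on $C$ we have
\begin{equation}\label{eqn:RH}
2\sg=4\sg_B+\Delta-2,\qquad \deg\nu_*U=\deg U-\rank(U)\Delta/2.
\end{equation}
The Brauer group of $C$ vanishes, so $\cF=\bP(V)$ is the bundle of lines in a rank-two bundle $V$. A section $\tau$ of $\cF\ra C$ is a line subbundle $L\subset V$, and $\tau^2=\deg V-2\deg L$.

The following dictionary comes from \cite[\S3]{HT}; see \cite{TT} for jets. We include a proof that covers the singular fibers.

\begin{prop}\label{prop:dictionary}
We have $\cX^\circ\simeq\Res_{C/B}(\cF)$. Hence sections $\sigma$ correspond to sections $\tau$ of $\cF\ra C$, and jets $\xi$ over $D$ to sections $\eta$ over $\nu^*D$, compatibly with restriction. Moreover,
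$$h(\sigma)=\tau^2-\Delta/2.$$
Every rank-two bundle $V$ on $C$ arises from a fibration $\cX$.
\end{prop}

\begin{proof}
\'Etale locally on $B$, the cover is $y^2=t$, with $t$ a unit or a uniformizer, and $\cX$ is given by
$$\det\begin{pmatrix}x_0&x_2+yx_3\\x_2-yx_3&x_1\end{pmatrix}=0.$$
On $\cX^\circ\times_BC$ this matrix has rank one. Its kernel determines the line of the given ruling through the given point. This defines a global morphism $\cX^\circ\times_BC\ra\cF$, and hence $\cX^\circ\ra\Res_{C/B}(\cF)$.

Away from $\md$, this is the usual identification of a quadric with the product of its rulings. The functions $(x_2+yx_3)/x_0$ and $(x_2-yx_3)/x_1$ identify the charts $x_0\neq0$ and $x_1\neq0$ with the Weil restrictions of the two standard charts of $\bP^1$. These cover the fibers over $t=0$ on both sides, so the morphism is an isomorphism.

Sections lie in $\cX^\circ$ because $\cX$ is smooth. We have $\sigma^*T_{\cX^\circ/B}=\nu_*\tau^*T_{\cF/C}$, so (\ref{eqn:RH}) gives the height formula.

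Finally, given $V$, the $\iota$-hermitian forms on $V$ make up a rank-four bundle on $B$. The degenerate forms define a fibration with the local equation above, and $\cF=\bP(V)$.
\end{proof}

For a rank-two bundle $U$ on $C$, put
$$e(U)=\max\{2\deg L-\deg U:\ L\subset U\text{ invertible}\}.$$
Then $U$ is semistable if and only if $e(U)\le0$. This condition is the same over $k$ and $\bar k$, since a destabilizing line subbundle is unique. In particular, $\pi$ is semistable if and only if $V$ is.

\section{Elementary transformations and Liouville's inequality}
\label{sect:elm}

Fix a jet $\xi$. The corresponding $\eta$ is a line subbundle $\Lambda\subset V|_{\nu^*D}$. If $\sigma_0$ corresponds to $\tau_0$, define $i(\sigma_0,\xi)$ as the degree of the largest subdivisor of $\nu^*D$ on which $\tau_0$ agrees with $\eta$. It is at most $2N$, with equality exactly when $\sigma_0$ extends $\xi$. Define $\beta(\xi)$ by (\ref{eqn:beta}).

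Consider the elementary transformation
$$W=\ker\big(V\ra(V|_{\nu^*D})/\Lambda\big),\qquad\deg W=\deg V-2N.$$
Let $S$ be the set of closed points of $\nu^*D$, so that $\deg S\le2N$. For $c\in S$ we have a surjection $\lambda_c:W\ra\Lambda|_c$. For a line bundle $M$, call $u\in\Gamma(W\otimes M)$ {\em good} if $\lambda_c(u)\neq0$ for all $c\in S$.

\begin{prop}\label{prop:elm}
The following hold.
\begin{enumerate}
\item $m(\xi)\ge\beta(\xi)$.
\item $\beta(\xi)\le e(W)+2N-\Delta/2$. If $e(W)>0$, then either equality holds or $m(\xi)<2N-\Delta/2$.
\item If $W\otimes M$ has a good section, then $m(\xi)\le\deg(W\otimes M)+2N-\Delta/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $\sigma$ extends $\xi$ and $\sigma_0$ does not. The difference $\tau-\tau_0$ is numerically a multiple of a fiber, so
$$h(\sigma)+h(\sigma_0)+\Delta=\tau^2+\tau_0^2=2\,\tau\cdot\tau_0\ge2i(\sigma_0,\xi).$$
This proves (1).

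The line subbundles of $W$ are the sheaves $L=L_0\cap W$, where $L_0\subset V$ corresponds to a section $\sigma_0$. We have $\deg L=\deg L_0-2N+i(\sigma_0,\xi)$, whence
$$(2\deg L-\deg W)+2N-\Delta/2=2i(\sigma_0,\xi)-h(\sigma_0)-\Delta.$$
This gives the inequality in (2). Now take $L$ of maximal degree. If $\sigma_0$ does not extend $\xi$, equality holds. If it does, then $m(\xi)\le h(\sigma_0)=2N-\Delta/2-e(W)$.

A good section defines a map $M^{-1}\ra V$ that vanishes nowhere on $S$ and has image $\Lambda$ over $\nu^*D$. Its saturation extends $\eta$ and has $\tau^2\le\deg(V\otimes M)$. This proves (3).
\end{proof}

\section{Extremal fibrations over $\bP^1$}
\label{sect:examples}

In this section $B=\bP^1$, the integer $\Delta\ge2$ is even, and $C$ is given by $y^2=d(t)$ with $d$ square-free of degree $\Delta$. By Proposition~\ref{prop:dictionary}, it suffices to specify $d$, $V$ and $\eta$.

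Since $\nu_*\cO_C=\cO\oplus\cO(-\Delta/2)$, for a divisor $Z$ on $\bP^1$ we have
\begin{equation}\label{eqn:CS}
\deg Z<\Delta/2\ \Longrightarrow\ \text{every section of $\nu^*\cO(Z)$ is $\iota$-invariant.}
\end{equation}
Taking for $Z$ the push-forward of a polar divisor, we see that a non-invariant function on $C$ has degree at least $\Delta/2$. The same holds over $\bar k$.

\begin{lemm}\label{lemm:poly}
Let $Q\in k[t]$ be non-zero of degree less than $\Delta/2$. Each invertible class modulo $Q$ contains a square-free polynomial of degree $\Delta$ with any prescribed leading coefficient in $k^\times$.
\end{lemm}

\begin{proof}
There are $q^n$ candidates, where $n=\Delta-\deg Q\ge\Delta/2+1$. The square of a monic irreducible polynomial of degree $j$ divides at most $q^{n-2j}+1$ of them. So the number that are not square-free is at most
$$\sum_{j=1}^{\Delta/2}(q^{n-j}+q^j)<\frac{2q^n}{q-1}\le q^n.\qedhere$$
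\end{proof}

We also use the fact that $\bA^1$ has at least three closed points of each degree.

\subsection*{The two main terms}

\begin{prop}\label{prop:lower}
For all $q$, $\Delta$ and $N\ge2$, there is a semistable fibration with a simple jet of length $N$ such that
$$m(\xi)\ge\max\{2N+\Delta/2-1,\ 4N-\Delta/2-2\}.$$
\end{prop}

\begin{proof}
We take $d$ monic, so that $\nu^*\infty=p+p'$. We take $D=\infty+b$, where $b\in\bA^1\setminus\md$ is a closed point of degree $N-1$.

Suppose first that $N>\Delta/2$, so the second term is the larger. Choose $d$ irreducible and $V=\cO^{\oplus2}$; the generic fiber is then $x_0x_1=x_2^2-dx_3^2$. Prescribe the value $0\in\bP^1$ over $\nu^*b+p$ and the value $1$ over $p'$. The constant section $0$ has height $-\Delta/2$ and $i=2N-1$. Thus $m(\xi)\ge\beta(\xi)\ge4N-\Delta/2-2$.

Now suppose $N\le\Delta/2$. Fix $b$ and use Lemma~\ref{lemm:poly} to choose $d\equiv1$ modulo $b$. Then $\nu^*b=c+c'$. Let $V\subset\cO^{\oplus2}$ consist of the local sections whose values at $p',c,c'$ lie in the lines $\infty,0,1$, respectively. A section $\tau$ of $\bP(V)$ corresponds to a map $f:C\ra\bP^1$, and
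$$\tau^2=2\deg f+2N-1-2n(f).$$
Here $n(f)$ counts the geometric points of $p'+c+c'$ at which $f$ takes the indicated value.

We check that $V$ is semistable. For constant $f$ we have $n(f)\le N-1$, so $\tau^2>0$. Otherwise $n(f)\le1+2\min(\deg f,N-1)$, so
$$\tau^2\ge2\,|\deg f-(N-1)|-1.$$
Thus $\tau^2<0$ would force $\deg f=N-1<\Delta/2$, $f(c)=0$ and $f(c')=1$. This is impossible, since such an $f$ is not invariant.

Over $p',c,c'$ let $\eta$ be the kernel of $V\ra\cO^{\oplus2}$ on the fiber, and over $p$ let it be $\infty$. A section extending $\eta$ has $n(f)=0$ and $f(p)=\infty\neq f(p')$. Hence $\deg f\ge\Delta/2$ and $\tau^2\ge\Delta+2N-1$, as required.
\end{proof}

\begin{rema}\label{rema:gap}
For $N\ge\Delta+2$ we have $4N-\Delta/2-2>\frac32\Delta+2N$, so (\ref{eqn:HT}) fails. The proof in \cite{HT} uses the semistability of $V$ to produce a section with prescribed directions that does not vanish at the $2N$ points. But non-vanishing is governed by $W$, which can be very unstable. One can repair that proof by twisting until $H^1(V(-\nu^*D))=0$. Semistability guarantees this once $\deg V>4\sg-4+4N$, which yields $m(\xi)\le\frac32\Delta+4N-6$.
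\end{rema}

\subsection*{The logarithmic term}

\begin{prop}\label{prop:log}
Let $r\ge1$ be an integer with $3q^{2r-1}\le\max(\Delta,N)$. There is a fibration with a jet of length $N$ such that
$$\beta(\xi)\le2N+\Delta/2-2,\qquad m(\xi)\ge2N+\Delta/2-2+2r.$$
If $N=\Delta/2-r+1$, the fibration may be taken semistable and the jet simple.
\end{prop}

\begin{proof}
We take $V=\cO\oplus\nu^*\cO(Z)$ and $D=\infty+D_1$, where $D_1\subset\bA^1$ is effective of degree $N-1$. Let $\tau_\infty$ be the section given by the second summand. Any other section is a rational section $f$ of $\nu^*\cO(Z)$. If $A$ is its polar divisor, then
$$\tau^2=2\deg Z+2\deg A.$$
Over $\nu^*\infty$ we prescribe a finite value for $f$ that is not $\iota$-invariant. Note that the closed points of $\bA^1$ of degree less than $2r$ have total degree less than $\frac32q^{2r-1}$.

{\em Case 1: $3q^{2r-1}\le\Delta$.} By Lemma~\ref{lemm:poly} we may choose $d$ so that all points of $\bP^1$ of degree less than $2r$ are inert in $C$. Put $j=\Delta/2-r$, take $\deg Z=j-(N-1)$, and prescribe $\tau_\infty$ over $\nu^*D_1$.

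A section extending $\eta$ has $A=\nu^*D_1+A'$ with $A'\ge0$. If $\deg A'<2r$, then $A'$ is pulled back from $\bP^1$, and $f$ is invariant by (\ref{eqn:CS}). This contradicts the condition over $\infty$. So $\deg A'\ge2r$ and $\tau^2\ge\Delta+2N-2+2r$.

{\em Case 2: $3q^{2r-1}\le N$.} Take any $d$, and let $D_1$ contain all points of $\bA^1$ of degree less than $2r$. Put $j=\Delta/2-1$, take $\deg Z=j+(N-1)$, and prescribe $f=0$ over $\nu^*D_1$.

Now $A$ is disjoint from $\nu^*D$. If $\deg A<2r$, then $A=0$, and $f$ is a section of $\nu^*\cO(Z-D_1)$. Again (\ref{eqn:CS}) gives a contradiction. So $\tau^2\ge\Delta+2N-4+4r\ge\Delta+2N-2+2r$.

This proves the bound on $m(\xi)$. In both cases $W$ has colength two in the elementary transformation $W_1$ along $\nu^*D_1$. The bundle $W_1$ is a twist of $\nu^*(\cO\oplus\cO(j))$, with $0\le j\le\Delta/2-1$. Its line subbundles of maximal degree are pulled back from $\bP^1$, so none lies in $W$. Hence $e(W)\le2j\le\Delta-2$, and Proposition~\ref{prop:elm} bounds $\beta(\xi)$.

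If $N=\Delta/2-r+1$, then Case 1 applies with $Z=0$, so $V$ is trivial. Since $\Delta\ge9^r>6r$, we have $N-1>\Delta/3$. Thus $\md$ contains at most two closed points of degree $N-1$, and we may take $D_1$ to be another one.
\end{proof}

\section{Vanishing of cohomology over finite fields}
\label{sect:vanishing}

We recall a theorem of Raynaud \cite[Prop.~1.6.2 and \S1.8]{Raynaud}. Let $U$ be a semistable rank-two bundle on $C_{\bar k}$, and suppose $\chi(U\otimes M)=0$ for $M\in\Pic^n(C)$. Then the $M$ with $H^1(U\otimes M)\neq0$ form the support of an effective divisor numerically equivalent to $2\Theta$.

We need such twists $M$ over $k$ itself. For the analogous problem in rank one, see \cite{BLB}.

\subsection*{Large fields}

\begin{prop}\label{prop:large}
Let $S$ be a set of $s\ge1$ closed points of $C$, and assume $\#C(k)>2\sg s$.
\begin{enumerate}
\item If $W$ is semistable of rank two, then some twist $W\otimes M$ of degree at most $2\sg+1$ is globally generated at each point of $S$.
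\item If $L$ is a line bundle of degree $e>0$, there is an effective divisor $A$ disjoint from $S$, with $e+2\deg A\le\max(e,2\sg+1)$, such that $H^1(L(A))=0$ and $L(A)$ is globally generated at each point of $S$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a geometric point $x_c$ over each $c\in S$.

For (1), choose $n$ with $\deg W+2n\in\{2\sg,2\sg+1\}$. In the first case let $W'=W$. In the second, let $W'\subset W_{\bar k}$ be any subsheaf of colength one; it is semistable, since $W$ is semistable of odd degree. Raynaud's theorem applies to each $W'(-x_c)$ and gives $s$ divisors in $\Pic^n(C)$.

Fix $M_0$ of degree $n-\sg$, and pull their sum back along the surjection
$$C^{\sg}\ra\Pic^n(C),\qquad(p_1,\dots,p_{\sg})\mapsto M_0(p_1+\dots+p_{\sg}).$$
The result has degree $2\sg s<\#C(k)$ in each variable. Arguing one variable at a time, we see that it does not contain $C(k)^{\sg}$. So there is an $M$ over $k$ with $H^1(W'\otimes M(-x_c))=0$ for all $c$. The same vanishing then holds for $W$, which proves (1).

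For (2), it suffices to arrange $H^1(L(A-x_c))=0$ for all $c$. If $e\ge2\sg$, take $A=0$. Otherwise Clifford's theorem gives
$$h^0(\omega_C\otimes L^{-1}(x_c))\le a:=\lfloor(2\sg+1-e)/2\rfloor.$$
Build $A$ from $a$ rational points outside $S$, chosen successively so that each lowers every non-zero $h^0(\omega_C\otimes L^{-1}(x_c-A))$. At each step it is enough to avoid $S$ and the zeros of one non-zero section for each $c$. This excludes at most $s(2\sg-1)$ points.
\end{proof}

\subsection*{Arbitrary fields}

Let $\ell$ be the least odd positive integer with $q^{\ell/2}\ge14\sg+4$. By the Weil bounds \cite[Cor.~5.2.10]{Stich}, for $a\ge\ell$ we have
\begin{equation}\label{eqn:points}
a\cdot\#\{c\in C:\deg c=a\}\ge q^a-(7\sg+2)q^{a/2}\ge q^a/2.
\end{equation}
Also $q^\ell/2>6\sg+6\ge3\Delta$.

\begin{prop}\label{prop:twist}
Let $W$ be semistable of rank two on $C$. There is a divisor $M$ over $k$ such that
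$$H^1(W(M))=0,\qquad\deg W(M)\le2\sg-2+4\sg_B+28\ell.$$
\end{prop}

The idea is to make $\nu_*W(M)$ nearly semistable by decreasing a potential function. The potential is modeled on those used for random walks on spaces of lattices \cite{EM}.

\begin{proof}
For a divisor $M$ on $C$, put $E_M=\nu_*W(M)$ and $\mu=\deg(E_M)/4$. Thus $\deg W(M)=4\mu+\Delta$. All the $E_M$ have the same generic fiber, of dimension four over $k(B)$. A subspace $P$ of dimension $r\in\{0,\dots,4\}$ defines a subbundle $P_M\subset E_M$. Set
$$\delta_M(P)=\deg P_M-r\mu,\qquad\phi_M(P)=\delta_M(P)-2\ell\,r(4-r).$$
The maximum $\Phi(M)$ of $\phi_M$ exists and lies in $\frac14\bZ_{\ge0}$. Choose $M$ to minimize it. We claim that $\Phi(M)\le\ell$.

Suppose not. Call $P$ {\em critical} if $\phi_M(P)\ge\Phi(M)-\ell$. A critical subspace has $\delta_M(P)>0$, and hence $1\le r\le3$.

{\em Step 1: the critical subspaces form a chain.} We always have
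$$\delta_M(P\cap P')+\delta_M(P+P')\ge\delta_M(P)+\delta_M(P').$$
If neither subspace contains the other, then passing to $P\cap P'$ and $P+P'$ lowers the sum of the two values of $r(4-r)$ by at least two. For critical $P$ and $P'$ this would give $2\Phi(M)\ge2(\Phi(M)-\ell)+4\ell$, which is absurd. So there is at most one critical subspace of each dimension.

{\em Step 2: critical subspaces degenerate at few points.} Let $P$ be critical, write $\delta=\delta_M(P)>0$, and consider the evaluation map
$$\mathrm{ev}_P:\nu^*P_M\ra W(M).$$
We show that it has generic rank $\min(r,2)$, and bound the locus where the rank drops.

If $r=1$, the source has degree $2\mu+2\delta$, and its saturation has degree at most $2\mu+\Delta/2$. So the locus has degree at most $\Delta/2$.

If $r=2$ and the generic rank were one, then $P_M=\nu_*L(M)$ for a line subbundle $L\subset W$. This would give $\delta=\deg L-\deg(W)/2\le0$. So the determinant of $\mathrm{ev}_P$ is non-zero, and its divisor has degree $\Delta-2\delta\le\Delta$.

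If $r=3$, the generic rank is two for dimension reasons. The kernel $U$ of the surjection $\nu^*E_M\ra W(M)$ is $\iota^*(W(M))$ twisted down by the ramification divisor. It is therefore semistable of slope $2\mu-\Delta/2$. The cokernel of $\mathrm{ev}_P$ equals that of $U\ra\nu^*(E_M/P_M)$. The target is a line bundle of degree $2\mu-2\delta$, so this cokernel has degree at most $\Delta/2$.

These loci and the ramification divisor have total degree at most $3\Delta$. By (\ref{eqn:points}), some closed point $c$ of degree $\ell$ avoids them all. Since $\ell$ is odd, its image $b$ splits: $\nu^*b=c+c'$.

{\em Step 3: the potential decreases.} Put $M'=M+c'$, which raises $\mu$ by $\ell/2$. For any $P$, multiplication by a uniformizer at $b$ identifies $P_{M'}/P_M$ with the kernel of $\mathrm{ev}_P$ on the fiber at $c$. Therefore
$$\phi_{M'}(P)-\phi_M(P)=\ell\,\big(r/2-\rank(\mathrm{ev}_P|_c)\big).$$
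For critical $P$ the rank is $\min(r,2)$, so the difference is negative. For every $P$ the rank is at least $\max(0,r-2)$, so the difference is at most $\ell$. Hence $\Phi(M')<\Phi(M)$. This contradiction proves the claim.

The claim gives $\delta_M(P)\le7\ell$ for all $P$ of dimension three. So every invertible quotient of $E_M$ has degree at least $\mu-7\ell$. Adding to $M$ a divisor pulled back from $B$ preserves $\delta_M$, and can shift $\mu$ by any integer. We may thus assume
$$2\sg_B-2<\mu-7\ell\le2\sg_B-1.$$
Then there is no non-zero map $E_M\ra\omega_B$, so $H^1(W(M))=H^1(E_M)=0$. Finally, $\chi(W(M))=4(\mu+1-\sg_B)\le4\sg_B+28\ell$.
\end{proof}

\section{A sieve on the discriminant curve}
\label{sect:sieve}

When $q$ is small, the subspaces $\lambda_c=0$ may cover a space of sections even if each is proper. We use the Brun--Hooley sieve, in the form given by Ford and Halberstam \cite{FH}, to show that a small amount of independence prevents this.

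\begin{lemm}\label{lemm:sieve}
There is a positive integer $R=O(1+\sg_B+\log_q(2N))$ with the following property. Let $S$ be a set of at most $2N$ closed points of $C$, let $\cA$ be a finite-dimensional affine space over $k$, and let $f_c:\cA\ra k(c)$, $c\in S$, be affine maps. Suppose that $(f_c)_{c\in T}$ has rank at least $\min(R,\deg T)$ over $k$, for each $T\subset S$. Then some $u\in\cA$ has $f_c(u)\neq0$ for all $c\in S$.
\end{lemm}

\begin{proof}
Let $z=2^I$, with $I\ge0$, be the least power of two such that
\begin{equation}\label{eqn:z}
q^z>4N\exp(6(I+1)+12\sg_B).
\end{equation}
Then $z=O(1+\sg_B+\log_q(2N))$. Put $R=46z+72\sg_B$. For $0\le i\le I$, let
$$S_i=\{c\in S:2^{i-1}<\deg c\le2^i\},\qquad w_i=\sum_{c\in S_i}q^{-\deg c}.$$
Since $\#C(\bF_{q^j})\le2\,\#B(\bF_{q^j})\le3q^j+4\sg_Bq^{j/2}$, the points of degree $j$ contribute at most $(3+4\sg_Bq^{-j/2})/j$ to these sums. Hence
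\begin{equation}\label{eqn:mass}
\sum_iw_i\le3(I+1)+6\sg_B,\qquad\sum_i2^iw_i\le6z+12\sg_B.
\end{equation}
Let $k_i$ be the least even integer with $k_i\ge6w_i+I-i+1$. Then
\begin{equation}\label{eqn:level}
\sum_i(k_i+1)2^i\le6(6z+12\sg_B)+10z=R.
\end{equation}

Choose $u\in\cA$ uniformly at random, and let $n_i$ count the $c\in S_i$ with $f_c(u)=0$. Let $X_i$ be the indicator of $n_i=0$, and put
$$Y_i=\sum_{j=0}^{k_i}(-1)^j\binom{n_i}{j},\qquad Z_i=\binom{n_i}{k_i+1}.$$
The Bonferroni inequalities give $0\le X_i\le Y_i\le X_i+Z_i$, and therefore
$$\prod_iX_i\ge\prod_iY_i-\sum_iZ_i\prod_{j\neq i}Y_j.$$

The right side is a linear combination of indicators of events of the form ``$f_c(u)=0$ for all $c\in T$''. Here $\deg T\le R$ by (\ref{eqn:level}), so such an event has probability $q^{-\deg T}$. We may thus compute the expectation of the right side as if the events $f_c(u)=0$ were independent. In that model,
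$$\mathbb E\,Y_i\ge\prod_{c\in S_i}(1-q^{-\deg c})\ge\exp(-2w_i),\qquad
\mathbb E\,Z_i\le\frac{w_i^{k_i+1}}{(k_i+1)!}\le\frac{\exp(2w_i)}{2^{k_i+1}}.$$
As $\exp(4)<2^6$, we get $\mathbb E\,Z_i/\mathbb E\,Y_i\le2^{i-I-2}$, and these ratios sum to at most $1/2$. By (\ref{eqn:mass}), the probability that all $n_i$ vanish is at least $\frac12\exp(-6(I+1)-12\sg_B)$. By (\ref{eqn:z}), this exceeds $2Nq^{-z}$.

Each remaining $c\in S$ has degree greater than $z$. So $f_c$ has rank at least $z$ and vanishes with probability at most $q^{-z}$. There are at most $2N$ such points, and the lemma follows.
\end{proof}

\section{Effective weak approximation}
\label{sect:WA}

For a sufficiently large absolute constant $\kappa$, set
\begin{equation}\label{eqn:eps}
\varepsilon=\begin{cases}0&\text{if }q\ge(\Delta+2N+4\sg_B)^2,\\
\kappa\,\big(\sg_B+\log_q(\Delta+2N)\big)&\text{otherwise.}\end{cases}
\end{equation}

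\subsection*{Existence of good sections}

Riemann--Roch gives a non-zero section of a twist of $W$ of degree at most $2\sg$; see \cite[\S10]{HT} and \cite[Prop.~3.11]{BH}. We show that a good section costs little more, unless $W$ is very unstable. For $C=\bP^1$ over an infinite field, this is the familiar dichotomy of rational interpolation; see \cite{CDM}.

\begin{prop}\label{prop:good}
In the notation of Section~\ref{sect:elm}, some twist $W\otimes M$ with
$$\deg(W\otimes M)\le\max\{e(W),\ 2\sg+1+\varepsilon\}$$
has a good section.
\end{prop}

\begin{proof}
We first describe the sections to be used when $e=e(W)>0$. After twisting $W$, there is an extension
$$0\ra L\ra W\ra\cO_C\ra0,\qquad\deg L=e.$$
Let $A$ be an effective divisor disjoint from $S$ with $H^1(L(A))=0$. Note that $\deg W(A)=e+2\deg A$. The lifts to $\Gamma(W(A))$ of the canonical section of $\cO(A)$ form an affine space $\cA$ under $\Gamma(L(A))$.

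If $\lambda_c$ vanishes on $L$, then it vanishes nowhere on $\cA$, because $c\notin A$. We discard these $c$. For the other $c$, the linear part of $\lambda_c$ on $\cA$ is evaluation of $\Gamma(L(A))$ at $c$, up to a unit.

{\em Large fields.} Suppose $\sqrt q\ge\Delta+2N+4\sg_B=2\sg+2N+2$. Then $q>2N$ and
$$\#C(k)\ge q+1-2\sg\sqrt q>4N\sg,$$
so Proposition~\ref{prop:large} applies. Use part (1) and the space $\Gamma(W\otimes M)$ if $W$ is semistable. Otherwise use part (2) and the space $\cA$. In either case each $c$ excludes at most a proper affine subspace. Fewer than $q$ such subspaces cannot cover, so a good section exists.

{\em Other fields.} Put $\rho=1+\sg_B+\log_q(\Delta+2N)$. In the remaining range of $q$ we have $\rho-1\ge1/2$, so it suffices to prove the bound with $O(\rho)$ in place of $\varepsilon$. The integers $\ell$ of Section~\ref{sect:vanishing} and $R$ of Lemma~\ref{lemm:sieve} are $O(\rho)$.

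Let $G$ be the pull-back to $C$ of an effective divisor of degree $R+\sg_B$ on $B$. Let $T$ be any effective divisor on $C_{\bar k}$ of degree at most $R$. By Riemann--Roch on $B$, the class $G-\nu^*\nu_*T$ is effective, and hence so is $G-T$. Consequently, for any vector bundle $U$,
\begin{equation}\label{eqn:spanned}
H^1(U(-G))=0\ \Longrightarrow\ H^1(U)=0\text{ and }\Gamma(U)_{\bar k}\ra U|_T\text{ is onto for all such }T.
\end{equation}
Ranks may be computed over $\bar k$. So (\ref{eqn:spanned}) gives the hypothesis of Lemma~\ref{lemm:sieve} for the maps on $\Gamma(U)$ induced by any surjections $U\ra k(c)$.

If $W$ is semistable, take $M$ from Proposition~\ref{prop:twist} and $U=W(M+G)$. This has degree at most $2\sg+O(\rho)$, and it has a good section by Lemma~\ref{lemm:sieve}.

If $e>0$, we apply the lemma to $\cA$, with $U=L(A)$. So we need $A$ with $H^1(L(A-G))=0$. When $e>2\sg-2+\deg G$, take $A=0$; then $\deg W(A)=e$.

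Otherwise, let $n$ be the degree of $\omega_C\otimes L^{-1}(G)$ and $n_0$ the dimension of its space of sections. Clifford's theorem for $\omega_C\otimes L^{-1}$ gives the second of the bounds
$$0\le n\le2\sg+\deg G,\qquad n_0\le\max(0,\sg-e/2)+\deg G.$$
The set $S$ and the zeros of all the non-zero sections have total degree at most $q^{n_0}(n+2N)$. By (\ref{eqn:points}), they miss some closed point $A$ of degree
$$a=n_0+\ell+\lceil\log_q(n+2N)\rceil=n_0+O(\rho).$$
Serre duality gives $H^1(L(A-G))=0$. Finally,
$$\deg W(A)=e+2a\le\max(e,2\sg)+O(\rho)\le2\sg+O(\rho).\qedhere$$
\end{proof}

\subsection*{The height bound}

\begin{theo}\label{theo:main}
Let $\pi:\cX\ra B$ be a quadric surface fibration over $\bF_q$, $q$ odd, with square-free discriminant of degree $\Delta$ and geometrically connected discriminant cover. Let $\varepsilon$ be given by (\ref{eqn:eps}). Every jet $\xi$ of length $N\ge1$ extends to a section over $\bF_q$, and
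$$\beta(\xi)\le m(\xi)\le\max\Big\{\beta(\xi),\ 2N+\frac\Delta2+4\sg_B-1+\varepsilon\Big\}.$$
For $B=\bP^1$ and given $q,\Delta,N$, any $\varepsilon\ge0$ for which this holds for all fibrations and jets satisfies
$$\varepsilon\ge\log_q\max(\Delta,N)-3.$$
\end{theo}

\begin{proof}
The first inequality is Proposition~\ref{prop:elm}(1). Propositions~\ref{prop:good} and \ref{prop:elm}(3), together with (\ref{eqn:RH}), give
$$m(\xi)\le\max\{e(W)+2N-\Delta/2,\ 2N+\Delta/2+4\sg_B-1+\varepsilon\}.$$
If the first term is the larger, then $e(W)>0$. By Proposition~\ref{prop:elm}(2), either that term equals $\beta(\xi)$, or $m(\xi)<2N-\Delta/2$. The upper bound follows in both cases.

For the last assertion we may assume $\max(\Delta,N)\ge3q$. Take the largest $r$ allowed in Proposition~\ref{prop:log}. That example has $m(\xi)>\beta(\xi)$, so it forces $\varepsilon\ge2r-1$. Maximality of $r$ gives $\max(\Delta,N)<3q^{2r+1}\le q^{2r+2}$, which completes the proof.
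\end{proof}

\begin{coro}
For $N\ge2$, let $H(q,\Delta,N)$ be the largest value of $m(\xi)$ for simple jets of length $N$ on semistable fibrations over $\bP^1$ with discriminant of degree $\Delta$. Put
$$H_0=\max\{2N+\Delta/2-1,\ 4N-\Delta/2-2\}.$$
\begin{enumerate}
\item We have $H_0\le H\le H_0+\kappa\log_q(\Delta+2N)$.
\item We have $H=H_0$ if $q\ge(\Delta+2N)^2$ or $2N\ge\Delta+1+\kappa\log_q(\Delta+2N)$.
\item If $\Delta\ge3q$, then $H>H_0+\log_q\Delta-3$ for some $N$.
\item The bound (\ref{eqn:HT}) has counterexamples for every $N\ge\Delta+2$. For all but finitely many pairs $(q,\Delta)$, it holds for every $N\le\Delta+1$.
\end{enumerate}
\end{coro}

\begin{proof}
In (\ref{eqn:beta}) we have $i(\sigma_0,\xi)\le2N-1$ and $h(\sigma_0)\ge-\Delta/2$. So Theorem~\ref{theo:main} gives, for all $N\ge1$,
$$m(\xi)\le\max\{2N+\Delta/2-1+\varepsilon,\ 4N-\Delta/2-2\}.$$
With Proposition~\ref{prop:lower}, this proves (1) and (2). For (3), apply Proposition~\ref{prop:log} with $r$ maximal subject to $3q^{2r-1}\le\Delta$, and $N=\Delta/2-r+1$.

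The first half of (4) is Remark~\ref{rema:gap}. If $N\le\Delta+1$, both terms above are at most $\frac32\Delta+2N$, provided that $\kappa\log_q(3\Delta+2)\le\Delta+1$. This excludes only finitely many pairs $(q,\Delta)$.
\end{proof}

\begin{rema}
The argument for large fields applies unchanged over an algebraically closed field of characteristic different from two. There the inequalities for $m(\xi)$ in Theorem~\ref{theo:main} hold with $\varepsilon=0$.
\end{rema}

\end{document}
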